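\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Alternating algebraic links, series-parallel networks, and the sharp
form of Hoste's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hoste conjectured that the zeros of the Alexander polynomial of an
alternating knot have real part greater than $-1$. The conjecture is known
to be false. We find the correct statement for links with an alternating
algebraic (arborescent) diagram. For an explicit angle
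$\theta_0\approx 51.3^\circ$, let $\Omega$ be the region
$|\arg(-(t+1)^2/t)|\le\theta_0$. We prove:
\begin{description}
\item{(a)} the Alexander polynomial of such a link has no zero in $\Omega$;
\item{(b)} the zeros are dense in the complement of $\Omega$, already for
knots; and
\item{(c)} an integer polynomial $f$ with $f(0)\neq0$ divides the Alexander
polynomial of such a knot if and only if $f(1)=\pm1$ and $f$ has no zero in
$\Omega$.
\end{description}
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

By a theorem of Crowell \cite{crowell} and Murasugi \cite{murasugi58}, the
Alexander polynomial of a link with a connected alternating diagram is
nonzero and its coefficients alternate in sign. It therefore has no negative
real zero. Fox \cite{fox} asked which polynomials come from alternating
knots, and that question is still open (see \cite{cfhkt}).

In 2002 Hoste proposed that the zeros avoid much more than the negative
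axis: each zero $\alpha$ should satisfy $\re\alpha>-1$. Ishikawa
\cite{ishikawa:twobridge} proved this for two-bridge knots, but Hirasawa,
Ishikawa and Suzuki \cite{his} found counterexamples in general, and there
are counterexamples among Montesinos knots \cite{ishikawa:montesinos}. This
leaves the problem of deciding whether some zero-free region survives, and
if so, what it is.

We solve this problem for alternating algebraic links, a class which
contains the two-bridge links and the links with an alternating Montesinos
diagram. A region does survive, and we determine it exactly, together with
the set of algebraic numbers that occur as zeros.

\subsection{The zero-free region}

We call a link {\em alternating algebraic\/} if it has a connected diagram
which is both alternating and algebraic in Conway's sense. Thus its Tait
graph is built by series and parallel connections. (The precise definition
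is in \S\ref{sec:tangles}.) Links may be oriented in any way.

For $0<\beta<\pi/2$, define
\begin{equation}
\label{eqn:delta}
\delta(\beta):=\max_{s>0}\,\arg\coth(se^{i\beta})
=\arctan\max_{\pi\le v\le2\pi}\frac{-\sin v}{\sinh(v\cot\beta)},
\end{equation}
and let
\[
\theta_0:=\max_{0<\beta<\pi/2}\big(\beta-\delta(\beta)\big).
\]
We check in \S\ref{sec:angle} that these maxima exist. Numerically
$\theta_0\approx0.895$, or $51.3^\circ$, attained near $\beta=1.08$. The
proofs do not use these numerical values. Put
\[
\Omega:=\left\{\alpha\in\C\setminus\{0\}\;\Big|\;
-\frac{(\alpha+1)^2}{\alpha}=\rho e^{i\theta}
\mbox{ for some $\rho\ge0$, $|\theta|\le\theta_0$}\right\}.
\]

\begin{theorem}
\label{thm:zerofree}
If $L$ is an alternating algebraic link, then $\Delta_L$ has no zero in
$\Omega$.
\end{theorem}

\paragraph{Notes.}
The region $\Omega$ contains the negative real axis. It has two lobes, which
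meet at $-1$ and are exchanged by $\alpha\mapsto1/\alpha$. Each lobe has a
corner of angle $\theta_0$ at $-1$. The unbounded lobe lies in Hoste's
half-plane $\re\alpha\le-1$, and its boundary goes to infinity in the
directions $\arg(-\alpha)=\pm\theta_0$.

The hypothesis concerns a single diagram. It does not cover a link, such as
the Borromean rings, whose algebraic diagrams are not its alternating ones.

\paragraph{Example.}
Take a knot with Conway polynomial $1-z^2(z^2+6)^2$. In the variable
$u=-z^2=2-t-t^{-1}$ this is $1+u(u-6)^2$. It is positive for $u\ge4$, so the
Alexander polynomial has no negative real zero. By Rouch\'e's theorem it has
two zeros in the disc $|u-6|<1$, where $|\arg(u-4)|<\pi/6<\theta_0$. Since
$u-4=-(t+1)^2/t$, this polynomial is not a factor of the Conway polynomial
of any alternating algebraic link.

\subsection{The converse}

The region in Theorem~\ref{thm:zerofree} cannot be enlarged by any open set.

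\begin{theorem}
\label{thm:dense}
The zeros of the Alexander polynomials of alternating algebraic knots are
dense in $\C\setminus\Omega$.
\end{theorem}

In particular their real parts are unbounded below. There is also an exact
arithmetic converse.

\begin{theorem}
\label{thm:divisors}
Let $f\in\Z[t]$ with $f(0)\neq0$. Then $f$ divides the Alexander polynomial
of some alternating algebraic knot if and only if $f(1)=\pm1$ and $f$ has no
zero in $\Omega$.
\end{theorem}

\paragraph{Example.}
Suppose $f(1)=\pm1$ and all zeros of $f$ are positive real or of modulus
one. Then $f(-1)$ is odd, so $-(\alpha+1)^2/\alpha$ is a negative real
number at each zero $\alpha$. Hence $f$ occurs as a factor. This applies to
Lehmer's polynomial, for instance.

\subsection{Relation to earlier work}

For two-bridge knots, Lyubich and Murasugi \cite{lm} showed that
$-3<\re\alpha<6$. Koseleff and Pecker \cite{kp} and Stoimenow
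\cite{stoimenow} sharpened these bounds before Ishikawa
\cite{ishikawa:twobridge} obtained Hoste's. The zeros for Montesinos links
are studied in \cite{stoimenow} and \cite{ishikawa:montesinos}, and Hoste's
bound has recently been proved for weaving links \cite{weaving}. Murasugi
\cite{murasugi85} studied the coefficients for alternating algebraic knots.
We know of no earlier zero-free region for this whole class other than the
negative axis.

The tangle calculus of \S\ref{sec:conductance} is Conway's \cite{conway}, in
a convenient normalization. Two general methods are borrowed from the theory
of chromatic roots of series-parallel graphs. One is to exclude zeros by
finding a set of weights that is preserved by series and parallel
connection, as in Royle and Sokal \cite{royle-sokal}. The other is to
produce zeros by approximating arbitrary weights, as in Sokal \cite{sokal}.
What is new here is an invariant set, constructed in \S\ref{sec:semigroup},
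which exists right up to the parameter where approximation becomes possible.

\section{Preliminaries}

\subsection{Notation and conventions}

The Conway polynomial satisfies $\nabla_{L_+}-\nabla_{L_-}=z\nabla_{L_0}$,
and $\Delta_L(t)=\nabla_L(t^{1/2}-t^{-1/2})$. We use the following standard
facts. The polynomial $\nabla_L$ is even or odd according as $L$ has an odd
or even number of components. It vanishes for split links, and
$\nabla_L(0)$ is $1$ for a knot and $0$ otherwise. It is unchanged if all
orientations are reversed, and taking the mirror image replaces $z$ by $-z$.

Given $\alpha\neq0$, write $\alpha=-e^{2\zeta}$ and put
\[
z=2i\cosh\zeta,\qquad u=-z^2=2-\alpha-\alpha^{-1}.
\]
Then $\Delta_L(\alpha)=0$ if and only if $\nabla_L(z)=0$, and
\[
u-4=4\sinh^2\zeta=-\frac{(\alpha+1)^2}{\alpha}.
\]
Let $\Sigma$ be the closed sector with vertex $4$ defined by
$|\arg(u-4)|\le\theta_0$. Thus $\alpha\in\Omega$ means $u\in\Sigma$.

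When $u$ is not real, complex conjugation lets us assume $\im u>0$. After
replacing $\alpha$ by $1/\alpha$ if necessary, we can then take
\begin{equation}
\label{eqn:zeta}
\re\zeta>0,\qquad 0<\im\zeta<\pi/2.
\end{equation}
In this case $\cosh\zeta$ and $\sinh\zeta$ lie in the open first quadrant.
We write
\[
\psi:=\arg\sinh\zeta\in(0,\pi/2),
\]
so that $u\in\Sigma$ if and only if $2\psi\le\theta_0$.

\subsection{Algebraic tangles}
\label{sec:tangles}

A tangle is a diagram in a disc with four ends NW, NE, SE, SW. It may have
closed components. We write $[0]$ for two horizontal arcs, $[\infty]$ for
two vertical arcs, and $X$ for the crossing whose overstrand joins SW to NE.

The sum $T_1+T_2$ places $T_1$ to the left of $T_2$ and joins the adjacent
ends. The dual $T^*$ is the reflection of $T$ in the line through NW and SE,
with overstrands remaining overstrands. This is a mirror image of $T$, and
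$X^*=X$. Stacking $T_1$ on top of $T_2$ gives $(T_1^*+T_2^*)^*$.

An {\em alternating algebraic tangle\/} is one obtained from $X$ by sums and
duals. By induction such a tangle is alternating: entering at NE or SW one
first passes over, and entering at NW or SE one first passes under.

The closure $D(T)$ joins NW to SW and NE to SE. The closure $N(T)$ joins NW
to NE and SW to SE. An {\em alternating algebraic link\/} is a link $D(T)$
with $T$ an alternating algebraic tangle. Since $N(T)$ is the mirror image
of $D(T^*)$, the other closure gives nothing new for our purposes. Note that
$D(T_1+T_2)$ is a connected sum of $D(T_1)$ and $D(T_2)$.

An oriented tangle has one of three types:
\begin{description}
\item{(A)} the ends point alternately in and out around the disc;
\item{(V)} the two top ends both point in or both point out;
\item{(H)} the two left ends both point in or both point out.
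\end{description}
Duality preserves type A and exchanges V and H. The crossing $X$ is positive
when it has type V. The closure $D(T)$ is consistently oriented exactly when
$T$ has type A or V. Up to order, the possible sums are
\[
\mathrm{A}+\mathrm{A}=\mathrm{A},\quad
\mathrm{V}+\mathrm{V}=\mathrm{A},\quad
\mathrm{A}+\mathrm{V}=\mathrm{V},\quad
\mathrm{H}+\mathrm{H}=\mathrm{H}.
\]
In the second of these, one summand runs upwards and the other downwards.

\subsection{Conductance}
\label{sec:conductance}

Work modulo the skein relation, and set tangles with a split closed
component equal to zero. Switching crossings until the diagram is
descending, we can write
\[
\begin{array}{ll}
T=a\,[0]+b\,[\infty] & \mbox{in type A},\\
T=a\,X+(b-az/2)\,[\infty] & \mbox{in type V},
\end{array}
\]
where $a=a(T)$ and $b=b(T)$ are polynomials in $z$. In both types
\begin{equation}
\label{eqn:closure}
\nabla_{D(T)}=a(T).
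\end{equation}
In type A we have $b=\nabla_{N(T)}$. In type V, $b-az/2$ is the Conway
polynomial of the closure of $T$ stacked with $X^{-1}$. So $a$ and $b$ are
well defined, and they do not change when all orientations are reversed.
At a value of $z$ where $a\neq0$, define the {\em conductance\/}
\[
\kappa(T):=\frac{b(T)}{i\,a(T)}.
\]
For example $X$, in type V, has $a=1$, $b=z/2$ and $\kappa=\cosh\zeta$.

\begin{lemma}
\label{lem:rules}
\begin{description}
\item{(a)} If $T_1$ and $T_2$ have type A or V, then $T_1+T_2$ has
$a=a_1a_2$ and $b=a_1b_2+b_1a_2$. In particular conductances add.
\item{(b)} If $T$ has type A, then $T^*$ has coordinates $(b(-z),a(-z))$.
If $ab\neq0$, then $\kappa(T^*)=1/\kappa(T)$.
\item{(c)} For tangles of type V, each of the two quantities
\[
e_\pm:=b\pm ia\sinh\zeta
\]
is multiplicative under stacking.
\end{description}
\end{lemma}

\begin{proof}
(a) By bilinearity it suffices to check the tangles $[0]$, $[\infty]$ and
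$X$, whose coordinates are $(1,0)$, $(0,1)$ and $(1,z/2)$. Adding $[0]$
changes nothing. The sum $[\infty]+[\infty]$ has a split component. A
Reidemeister move turns $X+[\infty]$ and $[\infty]+X$ into $[\infty]$.
Finally, the skein relation at one crossing gives $X+X=[0]+z[\infty]$.

(b) The links $D(T^*)$ and $N(T^*)$ are the mirror images of $N(T)$ and
$D(T)$. The numbers of components of the latter two differ by one, so one of
$a,b$ is even and the other is odd. Hence the coordinates of $T^*$ are
$\pm(b,-a)$, and $\kappa(T^*)=ia/b$.

(c) Under stacking, $[\infty]$ is the identity and $X^2=zX+1$. The roots of
this quadratic are $ie^{\pm\zeta}$. Substituting them for $X$ in
$aX+(b-az/2)$ gives $e_\pm$.
\end{proof}

It is useful to restate (c). Suppose $\sinh\zeta\neq0$ and $a\neq0$, and put
$C=\kappa/\sinh\zeta$. Then
\begin{equation}
\label{eqn:omega}
e_\pm=ia\sinh\zeta\,(C\pm1),\qquad
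\frac{e_-}{e_+}=\frac{C-1}{C+1}.
\end{equation}
If $C=\coth\lambda$, the last ratio is $e^{-2\lambda}$. Thus {\em stacking
adds the parameters $\lambda$}. The crossing $X$ has $\lambda=\zeta$.

\section{Proof of Theorem~\ref{thm:zerofree}}

\subsection{Outline of the proof}

Fix $\zeta$. We would like to confine all conductances of type A to a sector
$|\arg\kappa|\le\varphi$ with $\varphi<\pi/2$. Such a sector is preserved by
addition and inversion, so the only difficulty comes from stacking tangles
of type V.

Adding a large conductance of argument $-\varphi$ to a crossing gives a
tangle of type V whose parameter $\lambda$ is small, with argument close to
$\beta=\varphi+\psi$. Stacking many copies moves $\lambda$ out along the ray
of argument $\beta$. The function $\coth$ sends this ray to a spiral around
$1$, and the spiral rises above the real axis by the angle $\delta(\beta)$.
So we meet conductances of argument $\psi+\delta(\beta)$, and the sector can
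only be preserved if
\[
\psi+\delta(\beta)\le\varphi,\qquad\mbox{that is,}\qquad
2\psi\le\beta-\delta(\beta).
\]
This is the origin of $\theta_0$.

We have to show that no other combination of operations does worse. In
\S\ref{sec:semigroup} we follow the spiral to its point of largest argument
and continue along the tangent ray. The region bounded by this curve is
convex, which controls sums. Its boundary in the coordinate $\lambda$ is the
graph of a concave function, which controls stacking. The theorem then
follows by induction in \S\ref{sec:induction}.

\subsection{The angle $\theta_0$}
\label{sec:angle}

For $\lambda=x+iy$ with $x>0$ we have
\begin{equation}
\label{eqn:coth}
\coth\lambda=\frac{\sinh2x-i\sin2y}{\cosh2x-\cos2y},\qquad
\arg\coth\lambda=-\arctan\frac{\sin2y}{\sinh2x}.
\end{equation}
Since $|\sin2y|\le2|y|$ and $\sinh2x>2x$, it follows that
\begin{equation}
\label{eqn:argbound}
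|\arg\coth(se^{i\beta})|<\beta\qquad(s>0,\ 0<\beta<\pi/2).
\end{equation}
Because $\sinh$ is increasing, the maximum of $\arg\coth(se^{i\beta})$ is
attained at a point with $\pi<2y<2\pi$. This gives the second expression in
(\ref{eqn:delta}).

That expression shows that $\delta$ is continuous and positive, and that
$\delta(\beta)\to\pi/2$ as $\beta\to\pi/2$. By (\ref{eqn:argbound}),
$\delta(\beta)<\beta$. So $\beta-\delta(\beta)$ is positive and tends to $0$
at both ends of $(0,\pi/2)$. Hence $\theta_0$ exists, and {\em every number
in $(0,\theta_0]$ equals $\beta-\delta(\beta)$ for some $\beta$}.

Also $\tan\delta(\pi/3)\le1/\sinh(\pi/\sqrt3)<1/\sqrt3$. This gives the
bound $\theta_0>\pi/6$ used in the introduction.

\subsection{A convex semigroup}
\label{sec:semigroup}

Fix $\beta\in(0,\pi/2)$ and write $\delta=\delta(\beta)$. Let
\[
S':=\{w\in\C\setminus\{0\}\mid-\beta\le\arg w\le\delta\}.
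\]

\begin{lemma}
\label{lem:region}
There is a set $P\subset\C$ with the following properties.
\begin{description}
\item{(a)} $P\subset S'$.
\item{(b)} $P$ contains $\coth(x+iy)$ whenever $0<y\le\pi/2$ and
$x\ge y\cot\beta$.
\item{(c)} The set $W=\{(C-1)/(C+1)\mid C\in P\}$ lies in the open unit disc
and is closed under multiplication.
\item{(d)} $P+S'\subset P$.
\end{description}
\end{lemma}

\begin{proof}
For $\pi/2\le y\le\pi$, put
\[
h(y):=\tfrac12\arsinh(-\cot\delta\,\sin2y).
\]
This function is concave. Indeed $-\sin2y$ is nonnegative and concave on
this interval, and $\arsinh$ is increasing and concave on $[0,\infty)$. By
(\ref{eqn:coth}), for such $y$ and $x>0$,
\begin{equation}
\label{eqn:arch}
\arg\coth(x+iy)\le\delta\quad\Longleftrightarrow\quad x\ge h(y),
\end{equation}
with equality on one side exactly when it holds on the other. By the
definition of $\delta$, we therefore have $h(y)\le y\cot\beta$, with
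equality at some $y_0\in(\pi/2,\pi)$. The two graphs are tangent at $y_0$.
Define
\[
F(y):=\begin{cases}y\cot\beta,&0\le y\le y_0,\\
h(y),&y_0\le y\le\pi.\end{cases}
\]
Then $F$ is $C^1$ and concave on $[0,\pi]$, positive in the interior, and
zero at both ends. Extend it with period $\pi$, and set
\[
P:=\{\coth(x+iy)\mid x>0,\ x\ge F(y)\}\cup\{1\}.
\]
Property (b) is immediate.

(a) If $0\le y\le\pi/2$ and $x\ge F(y)$, then $\sin2y/\sinh2x$ lies in
$[0,\tan\beta]$, so the argument of $\coth(x+iy)$ lies in $[-\beta,0]$. If
$\pi/2\le y\le\pi$, then $F(y)\ge h(y)$, so by (\ref{eqn:arch}) the argument
lies in $[0,\delta]$.

(c) The set $W$ consists of $0$ and the numbers $e^{-2(x+iy)}$ with $x>0$
and $x\ge F(y)$. So it is enough to show that
\[
F(y_1+y_2)\le F(y_1)+F(y_2)
\]
for $y_1,y_2\in[0,\pi]$. If $y_1+y_2\le\pi$, this holds because $F$ is
concave and $F(0)=0$. Otherwise apply the same reasoning to the concave
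function $y\mapsto F(\pi-y)$ at the points $\pi-y_1$ and $\pi-y_2$, and use
periodicity.

(d) The function $\coth$ maps the half-cylinder $\{x>0\}/i\pi\Z$ conformally
onto the right half-plane with $1$ removed. Hence $P$ is a closed region
whose boundary is the simple $C^1$ curve
\[
\Gamma(y)=\coth(F(y)+iy),\qquad0<y<\pi.
\]
This curve tends to infinity at both ends. Traverse it with $y$ decreasing,
and follow the angle of its tangent vector.

For $y_0\le y<\pi$ the curve lies on the ray of argument $\delta$, and it
comes in from infinity. So the angle is $\delta-\pi$.

For $0<y\le y_0$ we have $\Gamma=\coth\lambda$ with
$\lambda=ye^{i\beta}/\sin\beta$. The tangent vector is a positive multiple
of $e^{i\beta}/\sinh^2\lambda$. Its angle is $\beta-2\eta(y)$, where
$\eta(y)=\arg\sinh\lambda\in(0,\pi)$. We have $\eta(y)\to\beta$ as $y\to0$,
and by (\ref{eqn:argbound}),
\[
\eta'(y)=\frac{\im(e^{i\beta}\coth\lambda)}{\sin\beta}>0.
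\]
So the angle increases to $-\beta$ as $y$ decreases to $0$. Its value at
$y_0$ lies in the interval $(\beta-2\pi,-\beta)$, and it is congruent to
$\delta-\pi$ modulo $2\pi$ because $\Gamma$ is $C^1$. This interval has
length less than $2\pi$ and contains $\delta-\pi$. So the value at $y_0$ is
$\delta-\pi$.

Thus the tangent turns monotonically from $\delta-\pi$ to $-\beta$, through
a total angle less than $\pi$. It follows that one side of $\Gamma$ is
convex, and that this side is invariant under translation by the cone
spanned by $e^{i\delta}$ and $e^{-i\beta}$. The other side contains a sector
of angle greater than $\pi$. Since $P$ lies in a half-plane, it is the
convex side.
\end{proof}

\subsection{The induction}
\label{sec:induction}

Suppose that $\zeta$ satisfies (\ref{eqn:zeta}) and that $2\psi\le\theta_0$.
By \S\ref{sec:angle} we can choose $\beta$ with $\beta-\delta(\beta)=2\psi$.
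Let $S'$ and $P$ be as above. Then
\[
S:=\sinh\zeta\cdot S'
=\left\{\kappa\neq0\;\Big|\;|\arg\kappa|\le\frac{\beta+\delta}{2}\right\}.
\]
This sector is symmetric about the real axis, and its half-angle is less
than $\pi/2$. So it is closed under addition and inversion.

Call an oriented tangle $T$ {\em admissible\/} if one of the following holds
at the given value of $z$:
\begin{itemize}
\item $T$ has type A, $a\neq0$, and $\kappa\in S$;
\item $T$ has type V, $a\neq0$, and $\kappa\in\sinh\zeta\cdot P$;
\item $T$ has type H, and $T^*$ is admissible.
\end{itemize}

\begin{proposition}
\label{pro:admissible}
Every alternating algebraic tangle is admissible, with every orientation.
\end{proposition}

\begin{proof}
We use induction on the construction of the tangle.

The crossing $X$ in type V has $\kappa=\sinh\zeta\coth\zeta$. Writing
$\zeta=x+iy$, we have
\[
\frac yx\le\frac{\tan y}{\tanh x}=\tan\psi<\tan\beta.
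\]
So $\coth\zeta\in P$ by Lemma~\ref{lem:region}(b). Since $X^*=X$, the
crossing is also admissible in type H.

Duality preserves admissibility. In type A this follows from
Lemma~\ref{lem:rules}(b), and in types V and H it holds by definition.

Now let $T_1$ and $T_2$ be admissible. If they have type A or V, then by
Lemma~\ref{lem:rules}(a) their sum has $a\neq0$ and conductance
$\kappa_1+\kappa_2$. If the two types agree, the sum has type A, and
$\kappa_1+\kappa_2\in S$ by Lemma~\ref{lem:region}(a). If the types differ,
the sum has type V, and $\kappa_1+\kappa_2\in\sinh\zeta\cdot P$ by
Lemma~\ref{lem:region}(d).

If both have type H, then $(T_1+T_2)^*$ is obtained by stacking two
admissible tangles of type V. By (\ref{eqn:omega}), each of these has
$e_+\neq0$ and $e_-/e_+\in W$. By Lemmas~\ref{lem:rules}(c) and
\ref{lem:region}(c), the same is true of the stack. In particular
$e_+\neq e_-$, so $a\neq0$. Then (\ref{eqn:omega}) shows that
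$\kappa/\sinh\zeta\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerofree}]
Let $\alpha\in\Omega$ and $L=D(T)$. If $u$ is real, then $u\ge4$, so
$\alpha$ is a negative real number and the Crowell--Murasugi theorem
applies. Otherwise we may assume (\ref{eqn:zeta}), with $2\psi\le\theta_0$.
The tangle $T$ has type A or V, and it is admissible by
Proposition~\ref{pro:admissible}. So $\nabla_L(z)=a(T)\neq0$ by
(\ref{eqn:closure}).
\end{proof}

\section{Realizing zeros}

We now prove Theorems~\ref{thm:dense} and \ref{thm:divisors}. In
\S\ref{sec:knots} we single out operations on tangles that lead to knots
rather than links. In \S\ref{sec:onepoint} we show that outside $\Sigma$
these operations approximate every conductance. This gives
Theorem~\ref{thm:dense}. In \S\ref{sec:fields} we approximate at all
conjugates of an algebraic number at once, and then pass from approximate
values to exact ones.

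\subsection{Tangles that close to knots}
\label{sec:knots}

Let $\K$ be the set of alternating algebraic tangles $T$ of type A with
$a(T)=1$ at $z=0$. By (\ref{eqn:closure}), this says that $D(T)$ is a knot.
For $T\in\K$ we can write
\[
a=d(u),\qquad b=z\,n(u),\qquad d,n\in\Z[u],\quad d(0)=1.
\]
Put $r:=n/d\in\Q(u)$, so that $\kappa=2r\cosh\zeta$. In the following
constructions, reverse the orientation of a piece whenever this is needed to
make the ends match.

\begin{lemma}
\label{lem:operations}
Let $T,T_1,T_2\in\K$. The following tangles belong to $\K$.
\begin{description}
\item{(a)} $X+X$, which has $d=n=1$.
\item{(b)} $T_1+T_2$, which has $d=d_1d_2$ and $r=r_1+r_2$.
\item{(c)} $(T_1^*+T_2)^*$, which has
\[
d=d_1d_2+un_1n_2,\qquad r=\frac{r_1}{1+ur_1r_2}.
\]
\item{(d)} $Y_k+Y_k$, where $k$ is odd and $Y_k$ is a stack of $k$ copies of
$X+T$.
\end{description}
In (d), suppose that $\sinh\zeta\neq0$, that $a(T)\neq0$, and that
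\[
\frac{\cosh\zeta+\kappa(T)}{\sinh\zeta}=\coth\lambda,\qquad
e^{2k\lambda}\neq1.
\]
Then $Y_k+Y_k$ has $a\neq0$ and conductance $2\sinh\zeta\coth(k\lambda)$.
\end{lemma}

\begin{proof}
Parts (a), (b) and (c) follow from Lemma~\ref{lem:rules}(a),(b). In (c), for
example, $T_1^*$ has coordinates $(-zn_1,d_1)$. So $T_1^*+T_2$ has
coordinates $(-zn_1d_2,\,d_1d_2+un_1n_2)$, and its dual has coordinates
$(d_1d_2+un_1n_2,\,zn_1d_2)$.

For (d), at $z=0$ we have $T=[0]$ and $X^2=1$ modulo the skein relation.
Hence $Y_k=X$ at $z=0$, and $Y_k+Y_k\in\K$. The tangle $X+T$ has type V and
conductance $\cosh\zeta+\kappa(T)$. By Lemma~\ref{lem:rules}(c) and
(\ref{eqn:omega}), the stack $Y_k$ has $e_+\neq0$ and
$e_-/e_+=e^{-2k\lambda}\neq1$. So it has $a\neq0$ and conductance
$\sinh\zeta\coth(k\lambda)$. Now apply Lemma~\ref{lem:rules}(a).
\end{proof}

For $u_0\in\C\setminus\{0\}$, define
\[
M(u_0):=\{r(u_0)\mid T\in\K,\ d(u_0)\neq0\}.
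\]
By Lemma~\ref{lem:operations}, this set contains $1$ and is closed under
addition. It is also closed under
\begin{equation}
\label{eqn:m}
(r_1,r_2)\longmapsto\frac{r_1}{1+u_0r_1r_2}
\end{equation}
whenever the denominator is nonzero.

\begin{lemma}
\label{lem:cone}
Let $E$ be $\R$, $\C$, or the real algebra $\Q(u_0)\otimes\R$ with $u_0$
algebraic. Suppose that $M(u_0)\subset E$, and let $\overline M$ be its
closure in $E$. Then $\overline M$ is a convex cone. If $r\in\overline M$ is
invertible, then $1/(u_0r)\in\overline M$.
\end{lemma}

\begin{proof}
By continuity, $\overline M$ is closed under addition, and under
$r\mapsto1/(1+u_0r)$ wherever this is defined. So if $r\in\overline M$ is
invertible and $\tau\ge0$, then
\[
\frac{\tau}{u_0r}=\lim_{N\to\infty}
\frac{\lfloor\tau N\rfloor+1}{1+u_0Nr}\in\overline M.
\]
Applying this to $1/(u_0r)$ in place of $r$ gives $\tau r\in\overline M$.
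Every nonzero element of $M(u_0)$ is invertible, so $\overline M$ is closed
under multiplication by $\tau$.
\end{proof}

\subsection{Approximating conductances}
\label{sec:onepoint}

\begin{proposition}
\label{pro:approximation}
Let $u_0\notin\Sigma$ and $u_0\neq0$. Then $M(u_0)$ is dense in $\R$ if
$u_0$ is real, and dense in $\C$ otherwise.
\end{proposition}

\begin{proof}
Write $u_0=4\cosh^2\zeta$, and let $\overline M$ be the closure of $M(u_0)$.
Let $G=2\cosh\zeta\cdot\overline M$ be the corresponding set of
conductances. By Lemma~\ref{lem:cone}, $G$ is a closed convex cone, and it
is invariant under $\kappa\mapsto1/\kappa$ away from $0$. By
Lemma~\ref{lem:operations}(d) and continuity, for odd $k$,
\begin{equation}
\label{eqn:stack}
\kappa\in G,\quad\frac{\cosh\zeta+\kappa}{\sinh\zeta}=\coth\lambda,\quad
e^{2k\lambda}\neq1\quad\Longrightarrow\quad\sinh\zeta\coth(k\lambda)\in G.
\end{equation}

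{\em Case 1: $u_0<0$.} The cone $\overline M$ contains $1$ and $1/u_0$, so
it is $\R$.

{\em Case 2: $0<u_0<4$.} Take $\zeta=i\theta$ with $0<\theta<\pi/2$. Putting
$\kappa=0$ and $\lambda=\zeta$ in (\ref{eqn:stack}), we find that
$\tan\theta\cot(k\theta)\in\overline M$ for each odd $k$ for which this is
finite. So we need an odd $k$ with $k\theta\in(\pi/2,\pi)$ modulo $\pi$. If
$\theta=\pi/4$, take $k=3$. Otherwise, increasing $k$ by $2$ moves $k\theta$
around $\R/\pi\Z$ by a fixed nonzero step of length less than $\pi/2$. So
the open interval is reached.

{\em Case 3: $u_0$ is not real.} We may assume (\ref{eqn:zeta}), with
$2\psi>\theta_0$. Suppose that $G\neq\C$. A cone that is invariant under
inversion is symmetric about the real axis. Also $G$ contains $2\cosh\zeta$,
which lies in the open first quadrant. Therefore
\[
G=\{\kappa\mid|\arg\kappa|\le\varphi\}\cup\{0\}
\]
for some $\varphi\in(0,\pi/2]$.

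Let $\beta=\min(\psi+\varphi,\pi/2)$. Then
$\kappa=\rho e^{i(\psi-\beta)}$ lies in $G$ for every $\rho>0$. As
$\rho\to\infty$, the parameter $\lambda$ in (\ref{eqn:stack}) can be chosen
with
\[
\lambda\sim\frac{|\sinh\zeta|}{\rho}\,e^{i\beta}.
\]
Given $s>0$, choose odd integers $k$ with $k|\sinh\zeta|/\rho\to s$. Since
$G$ is closed, we obtain
\[
\sinh\zeta\,\coth(se^{i\beta})\in G
\]
whenever this number is finite.

If $\beta=\pi/2$, then $s=3\pi/4$ gives a point of $G$ with argument
$\psi+\pi/2\in(\pi/2,\pi)$, which is impossible. So
$\beta=\psi+\varphi<\pi/2$, and $G$ contains a point with argument
$\psi+\delta(\beta)\in(0,\pi)$. Hence
$\psi+\delta(\beta)\le\varphi=\beta-\psi$. This says that
$2\psi\le\beta-\delta(\beta)\le\theta_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The map $\alpha\mapsto u$ is open on $\C\setminus\{0\}$. So it suffices to
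find zeros, in the variable $u$, arbitrarily near any nonreal point
$u_0\notin\Sigma$.

By Proposition~\ref{pro:approximation}, there are $T_1,T_2,T_3\in\K$ with
$d_j(u_0)\neq0$ such that $0$ lies inside the triangle with vertices
$r_j(u_0)$. Choose real numbers $p_j>0$ so that the rational function
$R=\sum_jp_jr_j$ vanishes at $u_0$. This function is not identically zero.
Indeed, at a point of $\Sigma$ in the upper half-plane,
Proposition~\ref{pro:admissible} puts all three conductances in the sector
$S$.

Let $k_j=\lceil Np_j\rceil$, and form the sum of $k_j$ copies of $T_j$ for
$j=1,2,3$. Apply Lemma~\ref{lem:operations}(c) to $X+X$ and this sum. The
closure of the result is an alternating algebraic knot with Conway
polynomial
\[
\prod_jd_j^{k_j}\cdot\Big(1+u\sum_jk_jr_j\Big).
\]
As $N\to\infty$, the last factor divided by $N$ converges to $uR$ uniformly
near $u_0$. By Hurwitz's theorem it has zeros converging to $u_0$.
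\end{proof}

\subsection{Exact values in a number field}
\label{sec:fields}

Let $u_0\neq0$ be an algebraic number, none of whose conjugates lies in
$\Sigma$. Write $K=\Q(u_0)$ and $M=M(u_0)\subset K$. We have
\[
E:=K\otimes\R=\prod_vK_v,
\]
where $v$ runs over the archimedean places and each $K_v$ is $\R$ or $\C$.

\begin{lemma}
\label{lem:simultaneous}
$M$ is dense in $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone}, the closure $\overline M$ is a convex cone.

We first check that it has nonempty interior. The set $M$ contains
$1/(1+ku_0)$ for all but at most one positive integer $k$. Any $[K:\Q]$ of
these numbers are linearly independent over $\Q$. For after clearing
denominators, a nontrivial relation would give a nonzero polynomial of
degree less than $[K:\Q]$ vanishing at $u_0$. So $M$ spans $E$.

Fix a place $v$, and let $u_v\in K_v$ be the corresponding conjugate of
$u_0$. A rational polynomial vanishes at $u_0$ if and only if it vanishes at
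$u_v$. So the projection of $M$ to $K_v$ is $M(u_v)$, which is dense by
Proposition~\ref{pro:approximation}. The interior of $\overline M$ therefore
projects to a dense convex subset of $K_v$, which must be all of $K_v$.

Choose an interior point $r$ of $\overline M$ whose $v$-coordinate is zero.
After a small perturbation, all its other coordinates are nonzero. Let $\xi$
be a nonzero element of $K_v$, regarded as a vector in $E$. For small
$\varepsilon>0$ the point $r+\varepsilon\xi$ lies in $\overline M$ and is
invertible. By Lemma~\ref{lem:cone},
\[
\frac{\varepsilon}{u_0(r+\varepsilon\xi)}\in\overline M.
\]
As $\varepsilon\to0$, this tends to the vector with $v$-coordinate
$1/(u_v\xi)$ and all other coordinates zero. Thus $\overline M$ contains
each factor $K_v$, and hence equals $E$.
\end{proof}

\begin{lemma}
\label{lem:ring}
$M$ contains $\Z[u_0]$.
\end{lemma}

\begin{proof}
Let $r\in M$. By Lemma~\ref{lem:simultaneous}, $-r$ lies in the interior of
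a simplex with vertices in $M$. All of these points lie in the rational
vector space $K$, so the barycentric coordinates of $-r$ are positive
rational numbers. Clearing denominators gives $-Nr\in M$ for some $N\ge1$.
Adding $N-1$ copies of $r$ gives $-r\in M$. So $M$ is an additive group.

Next we show that $1+u_0r\in M$. This is clear if $1+u_0r=0$. Otherwise
(\ref{eqn:m}), applied to $(r,1)$, shows that $r'=r/(1+u_0r)$ is in $M$.
Applying (\ref{eqn:m}) to $(1,-r')$ then gives
\[
\frac{1}{1-u_0r'}=1+u_0r\in M.
\]
Since $1\in M$, the group $M$ is closed under multiplication by $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}]
The conditions are necessary by Theorem~\ref{thm:zerofree} and the fact that
the Alexander polynomial of a knot takes the value $1$ at $t=1$.

For the converse, we will produce a tangle in $\K$ whose closure is the
required knot. By Lemma~\ref{lem:operations}(b), we may treat the
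irreducible factors of $f$ one at a time, with multiplicity. So assume that
$f$ is irreducible and nonconstant. Let $\alpha$ be a zero of $f$, and put
$u_0=2-\alpha-\alpha^{-1}$. Then $u_0\neq0$. Every conjugate of $u_0$ comes
from a zero of $f$, so none of them lies in $\Sigma$.

Since $f(1)=\pm1$, the number $\gamma=1/(1-\alpha)$ is an algebraic integer.
Hence so is
\[
\frac1{u_0}=\gamma(1-\gamma).
\]
Multiplying a monic equation for $1/u_0$ by a power of $u_0$, we see that
$1/u_0\in\Z[u_0]$. By Lemma~\ref{lem:ring}, there is $T\in\K$ with
$d(u_0)\neq0$ and $r(u_0)=-1/u_0$.

Now apply Lemma~\ref{lem:operations}(c) to $X+X$ and $T$. The closure of the
result is an alternating algebraic knot with Conway polynomial $d+un$, and
this vanishes at $u_0$. So its Alexander polynomial vanishes at $\alpha$.
The polynomial $f$ is primitive because $f(1)=\pm1$, so it divides this
Alexander polynomial by Gauss's lemma.
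\end{proof}

\paragraph{Final remark.}
The proof of Theorem~\ref{thm:zerofree} uses nothing about a crossing except
that it is admissible. So at a given nonreal point of $\Sigma$, the same
argument excludes a zero for any link assembled by sums and duals from
admissible tangles, whether or not these tangles are algebraic or
alternating.

\begin{thebibliography}{99}

\bibitem{cfhkt}
D. Cimasoni, L. Ferretti, M. Harper, B.-M. Kohli and G. Tahar, {\em On the
Fox, Stoimenow and Hirasawa--Murasugi conjectures}, arXiv:2612.39215.

\bibitem{conway}
J. H. Conway, {\em An enumeration of knots and links, and some of their
algebraic properties}, in Computational Problems in Abstract Algebra,
Pergamon, 1970.

\bibitem{crowell}
R. Crowell, {\em Genus of alternating link types}, Ann. of Math. 69 (1959).

\bibitem{fox}
R. H. Fox, {\em Some problems in knot theory}, in Topology of 3-Manifolds
and Related Topics, Prentice-Hall, 1962.

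\bibitem{his}
M. Hirasawa, K. Ishikawa and M. Suzuki, {\em Alternating knots with
polynomials having unexpected zeros}, Topology Appl. 253 (2019).

\bibitem{ishikawa:montesinos}
K. Ishikawa, {\em Quandle coloring conditions and zeros of Alexander
polynomials of Montesinos links}, J. Knot Theory Ramifications 27 (2018).

\bibitem{ishikawa:twobridge}
K. Ishikawa, {\em Hoste's conjecture for the 2-bridge knots}, Proc. Amer.
Math. Soc. 147 (2019).

\bibitem{kp}
P.-V. Koseleff and D. Pecker, {\em On Alexander--Conway polynomials of
two-bridge links}, J. Symbolic Comput. 68 (2015).

\bibitem{lm}
L. Lyubich and K. Murasugi, {\em On zeros of the Alexander polynomial of an
alternating knot}, Topology Appl. 159 (2012).

\bibitem{murasugi58}
K. Murasugi, {\em On the Alexander polynomial of the alternating knot},
Osaka Math. J. 10 (1958).

\bibitem{murasugi85}
K. Murasugi, {\em On the Alexander polynomial of alternating algebraic
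knots}, J. Austral. Math. Soc. Ser. A 39 (1985).

\bibitem{royle-sokal}
G. F. Royle and A. D. Sokal, {\em Linear bound in terms of maxmaxflow for
the chromatic roots of series-parallel graphs}, SIAM J. Discrete Math. 29
(2015).

\bibitem{sokal}
A. D. Sokal, {\em Chromatic roots are dense in the whole complex plane},
Combin. Probab. Comput. 13 (2004).

\bibitem{stoimenow}
A. Stoimenow, {\em Hoste's conjecture and roots of link polynomials}, Ann.
Comb. 22 (2018).

\bibitem{weaving}
{\em Alexander polynomials for weaving links and proofs of Hoste, Fox and
Takemura conjectures}, arXiv:2612.43680.

\end{thebibliography}

\end{document}
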